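# A variational principle for the spatially inhomogeneous Boltzmann equation, with and without angular cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar and He characterised the solutions of a Boltzmann equation with delocalised collisions as the zeros of a non-negative entropy–dissipation functional. We prove this characterisation for an arbitrary spatial interaction measure, including the Dirac mass, which gives the classical inhomogeneous Boltzmann equation. For hard spheres it holds on all curves with finite initial entropy and a finite number of collisions. We also treat kernels without angular cutoff, under bounds on the mass, energy and entropy densities. As a by-product, every finite-entropy weak solution of the hard-sphere equation with integrable loss term satisfies the H-theorem with equality.

## 1. Known results and what is new

In the fuzzy Boltzmann equation, particles at $x$ and $x_*$ collide at rate $B(v-v_*,\omega)k(x-x_*)$. The main theorem of Erbar and He [EH] states that
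$$\mathcal L_T=\mathcal H(f_T)-\mathcal H(f_0)+\int_0^T(\mathcal R+D_{\Psi^*})\,dt$$
is non-negative and vanishes exactly on solutions with finite dissipation. It assumes that $k$ is an exponential kernel and that $B\asymp\langle v-v_*\rangle^\gamma$ with $\gamma\le1$. It also assumes moments of order $2$ in $x$ and $2+\gamma_+$ in $v$. The proof uses Gaussian convolution in $x$ and $x_*$ separately, which is unavailable when $x=x_*$.

The best related results that I know are the following.

- **Homogeneous equation with cutoff.** Lu [Lu] proved the entropy identity for solutions, and Erbar [E] gave a gradient flow characterisation. For hard spheres, Basile, Benedetto, Bertini and Heydecker [BBBH] proved an entropy balance along curves of bounded energy. Basile, Benedetto and Orrieri [BBO] deduced a variational formulation. They describe the extension to the spatially inhomogeneous equation as "a challenging program".
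- **Local collisions.** DiPerna–Lions solutions satisfy the entropy inequality [DL]. So do the limits of fuzzy solutions as $k\to\delta_0$ [EH2].
- **No cutoff.** Carrillo, Delgadino and Wu [CDW] and Duong, Golubkov and He [DGH] use the inequality $\mathcal L_T\le0$ to study the grazing limit. The characterisation itself is expected in [CDW], and [DGH] notes that its proof is lacking for non-cutoff kernels and soft potentials.

This paper proves the following.

1. The characterisation holds for the **classical inhomogeneous equation** with cutoff, on curves with finitely many collisions.
2. For the fuzzy equation with cutoff, the lower bound on $B$, the special form of $k$ and the spatial moment are unnecessary. For bounded $k$, the velocity moment drops from order $2+\gamma_+$ to $\gamma_+$.
3. The characterisation holds **without cutoff** for hard and moderately soft potentials. For the homogeneous equation and the periodic fuzzy equation, bounded energy and entropy suffice. For the periodic classical equation we assume the usual hydrodynamic bounds.

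The obstacle to truncating $\log f$ is that a four-point difference $\bar\nabla h(\log f)$ is not controlled by $\bar\nabla\log f$. We show that finite action makes the increment of $\log f$ for *each particle separately* integrable against the flux. This supplies the missing majorant.

I do not prove the entropy identity for all DiPerna–Lions solutions, since the integrability assumed below is not known for them. Very soft potentials without cutoff are not covered.

## 2. Statement of the results

### Collisions

Let $d\ge2$ and $X=\mathbb R^d$ or $\mathbb T^d$. Let $k\ne0$ be a finite, even, non-negative measure on $X$. Let $\kappa(dx,dx_*)$ be the image of $dx\,k(dy)$ under $x_*=x+y$. The classical equation corresponds to $k=\delta_0$. Put
$$z=v-v_*,\quad v'=v-(z\cdot\omega)\omega,\quad v_*'=v_*+(z\cdot\omega)\omega,\quad \alpha=\frac{|z\cdot\omega|}{|z|},\quad c=\sqrt{1-\alpha^2}.$$
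Then $|v'-v|=|v_*'-v_*|=\alpha|z|$ and $|v'-v_*|=c|z|$.

The kernel $B(z,\omega)\ge0$ is measurable and invariant under two maps: the *collision map* $(v,v_*)\mapsto(v',v_*')$ and the *exchange* $(x,v)\leftrightarrow(x_*,v_*)$. Set
$$d\sigma=dv\,dv_*\,d\omega,\qquad d\lambda=B\,d\sigma\,d\kappa\,dt\qquad(0\le t\le T).$$
Both maps preserve $\lambda$. We write $\lambda_t$ for its restriction to times in $[0,t]$.

The values of a function $\varphi$ at $(x,v)$, $(x_*,v_*)$, $(x,v')$, $(x_*,v_*')$ are denoted $\varphi,\varphi_*,\varphi',\varphi_*'$. If $\varphi$ is defined Lebesgue-a.e., all four are defined $\lambda$-a.e. We write
$$\bar\nabla\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*,\quad F=ff_*,\quad F'=f'f_*',\quad m=\min(F,F'),\quad \ell=\log f.$$

### Admissible pairs and their action

Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures on $X\times\mathbb R^d$. Assume that it has a density $f_t$ for $t=0$ and for a.e. $t$. The normalisation of the mass plays no role.

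We call $(f,J)$ an *admissible pair* if $\int|J|\min(1,|v'-v|)\,d\lambda<\infty$ and
$$\int\varphi\,d\mu_t-\int\varphi f_0=\int_0^t\!\!\int f\,v\cdot\nabla_x\varphi+\frac14\int J\,\bar\nabla\varphi\,d\lambda_t \tag{1}$$
for all $t$ and all $\varphi\in C_c^\infty(X\times\mathbb R^d)$. We call $f$ a *weak solution* of the Boltzmann equation if $(f,F-F')$ is admissible.

Let $\Psi^*$ be even, convex and differentiable, with $\Psi^*(0)=0$ and convex conjugate $\Psi$. Let $\theta:[0,\infty)^2\to[0,\infty)$ be symmetric, $1$-homogeneous and non-decreasing in each variable. Assume $\theta(1,1)=1$, $\theta(0,\cdot)=0$ and
$$(\Psi^*)'(\log A-\log A')\,\theta(A,A')=A-A'\qquad(A,A'>0).$$
Put $G(A,A')=\theta(A,A')\Psi^*(\log A-\log A')$. On the boundary put $G(0,0)=0$ and $G(A,0)=G(0,A)=\liminf_{A'\downarrow0}G(A,A')$. This includes every structure allowed in [EH], in particular the quadratic and cosh structures.

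With $\theta=\theta(F,F')$, define the action density and the action by
$$a=\theta\,\Psi(J/\theta)+G(F,F'),\qquad \mathcal A=\frac14\int a\,d\lambda .$$
Where $\theta=0$, the first term is $0$ if $J=0$ and $+\infty$ otherwise.

In the notation of [EH], $\mathcal U_t\,dt=J\,d\lambda$ and $\mathcal A=\int_0^T(\mathcal R+D_{\Psi^*})\,dt$. Each of their pairs with finite action and finite initial entropy is admissible. Finally, put
$$\mathcal H(f)=\int f\log f,\qquad \mathcal D(f)=\frac14\int(F-F')\log\frac F{F'}\,B\,d\sigma\,d\kappa .$$

### Hypotheses

Fix $\Phi:(0,\infty)\to(0,\infty)$ such that $r^{-p}\Phi(r)$ is non-increasing for some $p\ge0$. Examples are $r^\gamma$ and $\langle r\rangle^\gamma$ for any real $\gamma$. Put
$$N(t,x,x_*)=\iint\Phi(|z|)F\,dv\,dv_*,\qquad u(t,x,x_*)=\int|J|B\,d\sigma .$$

**Hypothesis I (cutoff).** The kernel satisfies
$$B\le\Phi(|z|)\,b(\alpha),\qquad \int b(\alpha)\,c^{-\varepsilon_0}\,d\omega<\infty \tag{2}$$
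for some $\varepsilon_0>0$. If $k=\delta_0$, we allow $\varepsilon_0=0$. The pair satisfies at least one of the conditions
$$\int N\,d\kappa\,dt<\infty, \tag{3}$$
$$\int_{\{u>0\}} u\log(2+N/u)\,d\kappa\,dt<\infty. \tag{4}$$

**Hypothesis II (no cutoff).** Let $0<s<1$ and $b_0(\alpha)=\alpha^{-1-2s}1_{\alpha\le1/2}$. The kernel satisfies
$$C^{-1}\Phi(|z|)\,b_0(\alpha)\le B\le C\,\Phi(|z|)\,\alpha^{-1-2s},\qquad r^{2s}\Phi(r)\le C\langle r\rangle^2. \tag{5}$$
Let $g=k*_xf$. For each compact $K\subset X$ there is $M$ such that, for a.e. $(t,x)\in[0,T]\times K$,
$$\int g\,dv\ge\frac1M,\qquad \int g\,(1+|v|^2+\log^+g)\,dv\le M. \tag{6}$$
Finally,
$$\int\Phi(|z|)\langle z\rangle^{2s}F\,dv\,dv_*\,d\kappa\,dt<\infty. \tag{7}$$
*Condition (7) may be omitted if $X=\mathbb T^d$ and $\Phi(r)=r^\gamma$.* For this $\Phi$, the last condition in (5) means $0\le\gamma+2s\le2$.

### Theorems

**Theorem 1 (chain rule).** Let $(f,J)$ be admissible, with $f_0\log f_0\in L^1$ and $\mathcal A<\infty$. Assume Hypothesis I or II. Then $\mu_t$ has a density $f_t$ for every $t$, and $\sup_t\int f_t|\log f_t|<\infty$. Moreover,
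$$\mathcal H(f_t)-\mathcal H(f_0)=\frac14\int_{\{m>0\}}J\,\bar\nabla\log f\,d\lambda_t\qquad(0\le t\le T),$$
and the integral converges absolutely.

**Theorem 2 (variational characterisation).** Let $(f,J)$ be admissible, with $f_0\log f_0\in L^1$. Assume Hypothesis I or II. Put $\mathcal L_T=\mathcal H(f_T)-\mathcal H(f_0)+\mathcal A$, with $\mathcal L_T=+\infty$ if $\mathcal A=\infty$. Then $\mathcal L_T\ge0$.

Equality holds if and only if $J=F-F'$ holds $\lambda$-a.e. and $\int_0^T\mathcal D(f)\,dt<\infty$. In that case $f$ is a weak solution and
$$\mathcal H(f_t)+\int_0^t\mathcal D(f)=\mathcal H(f_0)\qquad(0\le t\le T). \tag{8}$$

**Theorem 3 (H-theorem).** Assume (2). Let $f$ be any weak solution satisfying (3), with $f_0\log f_0\in L^1$ and $f_T\log^-f_T\in L^1$. Then $\int_0^T\mathcal D(f)\,dt<\infty$, and (8) holds.

In Theorem 3 the collision term lies in $L^1$, so Duhamel's formula provides the density $f_T$. No entropy inequality is assumed.

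### Special cases

**The theorem of [EH].** Take $\Phi=C\langle r\rangle^\gamma$ and $b=1$. If $k$ has a bounded density, (3) follows from $\int_0^T\!\int\langle v\rangle^{\gamma_+}f<\infty$.

**Classical hard spheres.** Take $k=\delta_0$, $B=|z\cdot\omega|$ and $\Phi(r)=r$. Then (3) says exactly that the loss term is integrable. The same is true for $B=|z|^\gamma b(\alpha)$ with any $\gamma$ and any non-zero integrable $b$.

The recent preprint [O] constructs two distinct periodic hard-sphere solutions with the same datum, bounded absolute entropy and integrable collision terms. Theorem 3 shows that both satisfy (8). Given that construction, the zeros of $\mathcal L_T$ need not be unique. No proof below uses [O].

**A criterion for DiPerna–Lions solutions.** Let $X=\mathbb T^d$ and $k=\delta_0$, and assume (2) with $\Phi\le C\langle r\rangle^2$. Such a solution satisfies (8) as soon as
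$$u=\int|F-F'|\,B\,d\sigma\in L\log L([0,T]\times\mathbb T^d).$$
Indeed, its collision term is then integrable, so it is a weak solution. Its dissipation is finite by [DL], and $\sqrt N\le C\int\langle v\rangle^2f\,dv$ is integrable. The function $u\mapsto u\log(2+N/u)$ is increasing. Separating the cases $N\le u^4$ and $N>u^4$ gives
$$u\log(2+N/u)\le C\big(1+\sqrt N+u\log(2+u)\big),$$
so (4) holds.

**No cutoff.** For $k=\delta_0$, condition (6) consists of the hydrodynamic bounds used in [IS].

Suppose instead that $k$ has a bounded, continuous, positive density. Then (6) holds for every curve with $\operatorname{ess\,sup}_t\int f(|v|^2+\log^+f)<\infty$. The lower bound follows from tightness of $\{\mu_t\}$, and the upper bound from Jensen's inequality. On $\mathbb R^d$, such a curve also satisfies (7) if $\Phi\le C\langle r\rangle^{2-2s}$. The homogeneous equation is the case of $x$-independent pairs on $\mathbb T^d$.

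## 3. Pointwise inequalities

**Lemma 4.** Suppose $a<\infty$. If $m=0$, then $J=0$. If $m>0$, then $|J\bar\nabla\ell|\le a$. In both cases,
$$|J|\xi\le2a+m(e^\xi-1-\xi)\qquad(\xi\ge0), \tag{9}$$
$$(\sqrt F-\sqrt{F'})^2\le a. \tag{10}$$
In particular,
$$|J|\xi\le 2a+m\xi^2\qquad(0\le\xi\le1). \tag{11}$$

*Proof.* If $m=0$, then $\theta=0$, so $J=0$ and (9) is trivial.

Let $m>0$ and $r=|\bar\nabla\ell|$. Then $\theta=m\,\theta(e^r,1)\le me^r$. Young's inequality gives $|J|r\le a$, which also proves (9) for $\xi\le r$.

For $y\ge0$ we have $(\Psi^*)'(y)=(e^y-1)/\theta(e^y,1)\le e^y-1$, so $\Psi^*(y)\le e^y-1-y$. For $\xi>r$, Young's inequality therefore gives
$$|J|(\xi-r)\le a+\theta\,\Psi^*(\xi-r)\le a+m\big(e^\xi-e^r(1+\xi-r)\big).$$
Since $e^r(1+\xi-r)\ge1+\xi$, this proves (9).

By monotonicity of $\theta$,
$$G(F,F')=m\,\theta(e^r,1)\int_0^r\frac{e^y-1}{\theta(e^y,1)}\,dy\ge m(e^r-1-r)\ge m(e^{r/2}-1)^2.$$
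This is (10) for $m>0$. The case $m=0$ follows from the definition of $G$ on the boundary. ∎

## 4. Separating the two particles

Put $q=d+p$. The next lemma is the change of variables behind the cancellation lemma of [V, ADVW].

**Lemma 5.** For fixed $v_*$ and measurable $b,\psi\ge0$,
$$\iint\Phi(|z|)\,b(\alpha)\,\psi(v')\,dv\,d\omega\le\Big(\int b\,c^{-q}\,d\omega\Big)\int\Phi(|z|)\,\psi(v)\,dv.$$
The same holds with $\psi(v_*')$ on the left and $\alpha^{-q}$ in place of $c^{-q}$.

*Proof.* Write $z=r\hat z$ and $v'=v_*+crn$ with $|\hat z|=|n|=1$. A simultaneous rotation of $(\hat z,\omega)$ fixes $\alpha$ and rotates $n$. Hence, under $d\hat z\,d\omega$, the vector $n$ is uniform and independent of $\alpha$. Now substitute $r\mapsto r/c$ in the radial integral and use $\Phi(r/c)\le c^{-p}\Phi(r)$.

For the second claim, write $v_*'=v_*+\alpha rn$ and argue in the same way. ∎

We match each incoming particle with an outgoing one. In the cutoff case with $k=\delta_0$, put $(\tilde f,\tilde f_*)=(f_*',f')$ on $\{\alpha>c\}$. In all other cases put $(\tilde f,\tilde f_*)=(f',f_*')$. On $\{m>0\}$, write $\tilde\ell=\log\tilde f$, $\tilde\ell_*=\log\tilde f_*$ and
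$$\Delta=|\tilde\ell-\ell|+|\tilde\ell_*-\ell_*|.$$
For every $1$-Lipschitz function $h$,
$$|\bar\nabla h(\ell)|\le\Delta\le2|\tilde\ell-\ell|+|\bar\nabla\ell|. \tag{12}$$

**Lemma 6.** Assume (2). There are $\delta\in(0,1]$ and $C$ such that
$$W:=1_{F>0}\,F\big[(\tilde f/f)^\delta+(\tilde f_*/f_*)^\delta\big]\quad\text{satisfies}\quad\int WB\,d\sigma\le CN.$$
Under (5), the same holds with the integral restricted to $\alpha>1/2$.

*Proof.* By exchange symmetry it suffices to treat the first term of $W$.

Under (2) with $k=\delta_0$, take $\delta=1$. The first term is at most $f'f_*1_{\alpha\le c}+f_*'f_*1_{\alpha>c}$. Apply both parts of Lemma 5, using $x=x_*$ and $\max(\alpha,c)\ge2^{-1/2}$.

Under (2) with $k\ne\delta_0$, take $\delta=\min(1,\varepsilon_0/q)$. Then $y^\delta\le c^{-\varepsilon_0}(1+c^qy)$ for $y\ge0$, so
$$F(f'/f)^\delta\le c^{-\varepsilon_0}(F+c^qf'f_*).$$
Apply Lemma 5 with the angular function $b\,c^{q-\varepsilon_0}$.

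Under (5), the last argument applies with $\varepsilon_0=1/2$. Indeed, $B1_{\alpha>1/2}\le C\Phi$ and $\int c^{-1/2}d\omega<\infty$. ∎

For grazing collisions we use an algebraic splitting in the spirit of Villani [V].

**Lemma 7.** If $\Phi b_0\le CB$, then
$$\int\Phi\,b_0\,(f_*+f_*')(\sqrt{f'}-\sqrt f)^2\,d\sigma\le C\int aB\,d\sigma+CN.$$

*Proof.* Fix $(t,x,x_*)$ with $N<\infty$, and put $w=\sqrt f$. Squaring the identity
$$2(w'w_*'-ww_*)=(w_*+w_*')(w'-w)+(w+w')(w_*'-w_*)$$
gives
$$(f_*+f_*')(w'-w)^2\le4(\sqrt{F'}-\sqrt F)^2-2(f'-f)(f_*'-f_*).$$
Integrate against $\Phi b_\tau\,d\sigma$, where $b_\tau=b_01_{\alpha\ge\tau}$. Each product in the last term is integrable, by Lemma 5 and the collision map. The same two tools give
$$-\int\Phi b_\tau(f'-f)(f_*'-f_*)\,d\sigma=2\int\Phi b_\tau f_*(f'-f)\,d\sigma\le2N\int b_0\,(c^{-q}-1)\,d\omega.$$
The angular integral is finite, since $c^{-q}-1\le C\alpha^2$ for $\alpha\le1/2$. Use (10) and let $\tau\downarrow0$. ∎

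**Proposition 8.** Let $\mathcal A<\infty$. Assume Hypothesis I, or assume (5) and (7). Then
$$\int_{\{m>0\}}|J|\,\Delta\,d\lambda<\infty.$$
Under Hypothesis I we also have $J\in L^1(\lambda)$.

*Proof.* By (12) and Lemma 4, it suffices to show that $|J||\tilde\ell-\ell|$ is integrable.

Let $W'$ be $W$ composed with the collision map. On $\{m>0\}$ we have $W'=F'[(f/\tilde f)^\delta+(f_*/\tilde f_*)^\delta]$, and hence
$$m\,e^{\delta|\tilde\ell-\ell|}\le W+W'.$$
For $\Lambda\ge0$, apply (9) with $\xi=(\delta|\tilde\ell-\ell|-\Lambda)_+$. This gives
$$\delta|J||\tilde\ell-\ell|\le\Lambda|J|+2a+e^{-\Lambda}(W+W'). \tag{13}$$

*With cutoff.* First, (3) implies (4). Indeed, (11) gives $u\le2\int aB\,d\sigma+CN$, and $u\log(2+N/u)\le u+N$. Next, (4) implies $J\in L^1(\lambda)$.

For fixed $(t,x,x_*)$ with $u>0$, choose $\Lambda=\log(2+N/u)$, so that $e^{-\Lambda}N\le u$. By (13) and Lemma 6,
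$$\delta\int_{\{m>0\}}|J||\tilde\ell-\ell|\,B\,d\sigma\le u\log(2+N/u)+2\int aB\,d\sigma+Cu.$$
The right side is integrable for $d\kappa\,dt$.

*Without cutoff.* Here $N$ is integrable by (7). On $\{\alpha>1/2\}$, use (13) with $\Lambda=0$ and Lemma 6.

On $\{\alpha\le1/2\}$, use (9) with $\xi=|\ell'-\ell|$ and the inequality $e^\xi-1-\xi\le2(e^{\xi/2}-1)^2$. Bound $m$ by $F$ if $f'\ge f$, and by $F'$ otherwise. We obtain
$$|J||\ell'-\ell|\le2a+2(f_*+f_*')(\sqrt{f'}-\sqrt f)^2.$$
This is $\lambda$-integrable on $\{\alpha\le1/2\}$ by (5) and Lemma 7. ∎

## 5. Velocity regularity without cutoff

This section is needed only under Hypothesis II. We use the following coercivity estimate from [ADVW, §§5–6]. If $g\ge0$ on $\mathbb R^d$ satisfies the two bounds in (6), then every real $w\in L^2(\mathbb R^d)$ satisfies
$$\|w\|_{H^s}^2\le C_{M,d,s}\Big(\|w\|_{L^2}^2+\int b_0(\alpha)\,g(v_*)\,(w(v')-w(v))^2\,d\sigma\Big). \tag{14}$$
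The localisation in part (i) below also follows [ADVW].

**Lemma 9.** Assume (5), (6) and $\mathcal A<\infty$.

(i) If (7) holds, then $\zeta\sqrt f\in L^2([0,T]\times K;H^s_v)$ for every compact $K\subset X$ and every $\zeta\in C_c^\infty(\mathbb R^d)$.

(ii) If $X=\mathbb T^d$ and $\Phi(r)=r^\gamma$, then (7) holds.

*Proof.* We start with an observation used in both parts. Suppose that $N$ is integrable. Suppose that a set $Y\subset\mathbb R^d$ satisfies $\int_Yg\,dv\ge1/(2M)$ a.e. on $[0,T]\times K$. Let $\zeta$ be a bounded function of $v$ with
$$\zeta(v')^2\le C\Phi(|z|),\quad|\zeta(v')-\zeta(v)|\le C\alpha\qquad\text{whenever }v_*\in Y,\ \alpha\le\tfrac12. \tag{15}$$
For these collisions,
$$(\zeta'\sqrt{f'}-\zeta\sqrt f)^2\le C\Phi\,(\sqrt{f'}-\sqrt f)^2+C\alpha^2f.$$
Apply (14) with $g1_Y$ and integrate in $(t,x)$. Lemma 7 and $\int b_0\alpha^2d\omega<\infty$ then give $\zeta\sqrt f\in L^2([0,T]\times K;H^s_v)$.

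(i) By (6), there are $R,r>0$, depending only on $M$ and $d$, such that
$$Y=\{|v_*|\le R,\ |v_*-v_0|\ge2r\}$$
has the required mass for every $v_0$. Let $\zeta$ be smooth and supported in $\{|v-v_0|<r\}$.

Suppose $v_*\in Y$, $\alpha\le1/2$, and $v$ or $v'$ lies in the support of $\zeta$. Then $|z|$ lies in a fixed compact subinterval of $(0,\infty)$, on which $\Phi$ is bounded below. So (15) holds. A partition of unity gives the claim for general $\zeta$.

(ii) Take $K=X$. Then $\int\langle v\rangle^2f\,dx\,dv=k(X)^{-1}\int\langle v\rangle^2g\,dx\,dv$ is essentially bounded in $t$. Using (6) again,
$$\int\langle z\rangle^2F\,dv\,dv_*\,d\kappa\,dt<\infty.$$
This proves (7) if $\gamma\ge0$. If $-2s\le\gamma<0$, it controls the region $|z|\ge1$.

For the remaining region, apply the observation with $\Phi_0(r)=\langle r\rangle^\gamma$ in place of $\Phi$. This is allowed because $\Phi_0b_0\le CB$ and the corresponding $N$ is integrable. Take $Y=\{|v_*|\le R\}$ and $\zeta=\langle v\rangle^{-1}$.

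For $v_*\in Y$ and $\alpha\le1/2$ we have $\langle v\rangle\asymp\langle v'\rangle\asymp\langle z\rangle$. Since $\gamma>-2$ and $|\zeta'-\zeta|\le\alpha|z|\zeta\zeta'$, condition (15) holds. Thus $\zeta\sqrt f\in L^2_{t,x}H^s_v$.

Since $2s<d$, the fractional Hardy inequality $\int|v-v_*|^{-2s}w^2dv\le C\|w\|_{H^s}^2$ applies. It gives
$$\iint_{|z|\le1}|z|^\gamma f(v)g(v_*)\,dv\,dv_*\le C\int\langle v_*\rangle^2g(v_*)\int|z|^{-2s}\zeta^2f\,dv\,dv_*\le CM\|\zeta\sqrt f\|_{H^s}^2.$$
The right side is integrable in $(t,x)$. ∎

From now on, (7) is available whenever Hypothesis II holds and $\mathcal A<\infty$.

## 6. Renormalisation

**Proposition 10.** Let $(f,J)$ be admissible. Assume either that $J\in L^1(\lambda)$, or that Hypothesis II holds and $\mathcal A<\infty$. Let $h$ be $1$-Lipschitz and constant near $+\infty$ and near $-\infty$. Put $\beta(r)=\int_0^rh(\log y)\,dy$. Then, for every $t$ at which $\mu_t$ has a density,
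$$\int\beta(f_t)-\int\beta(f_0)=\frac14\int J\,\bar\nabla h(\ell)\,d\lambda_t. \tag{16}$$

*Proof.* Note that $\beta'$ is bounded and Lipschitz on $[0,\infty)$.

**Step 1: mollification.** As in [EH], we mollify on a finer scale in $v$ than in $x$. Let $\eta_\varepsilon\ge0$ be an even, compactly supported mollifier of width $\varepsilon$ in $x$ and $\varepsilon^2$ in $v$. Put $f^\varepsilon_t=\eta_\varepsilon*\mu_t$.

By (1), $f^\varepsilon$ is absolutely continuous in $t$. Moreover, $(\partial_t+v\cdot\nabla_x)f^\varepsilon$ equals the mollified collision term plus the commutator
$$r^\varepsilon_t=(v\cdot\nabla_x\eta_\varepsilon)*\mu_t,\qquad\|r_t^\varepsilon\|_{L^1}\le C\varepsilon.$$
Fix $\chi\in C_c^\infty(X\times\mathbb R^d)$. Put $\psi^\varepsilon=\chi\beta'(f^\varepsilon)$ and $\varphi^\varepsilon=\eta_\varepsilon*\psi^\varepsilon$. Multiplying the equation by $\psi^\varepsilon$ and integrating gives
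$$\Big[\int\chi\beta(f^\varepsilon)\Big]_0^t=\int_0^t\!\!\int\beta(f^\varepsilon)\,v\cdot\nabla_x\chi+\frac14\int J\,\bar\nabla\varphi^\varepsilon\,d\lambda_t+O(\varepsilon). \tag{17}$$
Fubini's theorem applies because $|J|\min(1,|v'-v|)$ is integrable.

The terms containing $\beta(f^\varepsilon)$ converge as $\varepsilon\to0$. The functions $\varphi^\varepsilon$ are uniformly bounded and have a common compact support. They converge to $\varphi=\chi h(\ell)$ in $L^1$, and hence a.e. along a subsequence. We claim that, along this subsequence,
$$\int J\,\bar\nabla\varphi^\varepsilon\,d\lambda_t\to\int J\,\bar\nabla\varphi\,d\lambda_t. \tag{18}$$
If $J\in L^1(\lambda)$, this is dominated convergence. Steps 2 and 3 prove it under Hypothesis II.

**Step 2: a uniform bound.** Under $d\omega$, the variable $\alpha$ has density proportional to $c^{d-3}$. Therefore
$$\int_{\alpha\ge\tau}\alpha^{-1-d-2s}d\omega\le C\tau^{-d-2s},\qquad\int\alpha^{-1-2s}\min(1,\alpha^2r^2)\,d\omega\le Cr^{2s}. \tag{19}$$
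For a weight $\rho(t,x,v)\ge0$, put
$$\mathcal E(\rho,\psi)=\iint_{|y|\le1}\rho(t,x,v)\,\frac{|\psi(t,x,v+y)-\psi(t,x,v)|^2}{|y|^{d+2s}}\,dy\,dv\,dx\,dt.$$
We show that, uniformly in $\varepsilon$,
$$\int_{|v'-v|\le1}m\,|(\varphi^\varepsilon)'-\varphi^\varepsilon|^2\,d\lambda\le C\,\mathcal E(f,\varphi^\varepsilon)\le C\,\mathcal E(f^\varepsilon,\psi^\varepsilon)\le C. \tag{20}$$

For the first inequality, suppress $(t,x)$. For every velocity $\bar v$,
$$m\,|\varphi^\varepsilon(v')-\varphi^\varepsilon(v)|^2\le2F\,|\varphi^\varepsilon(v)-\varphi^\varepsilon(\bar v)|^2+2F'\,|\varphi^\varepsilon(v')-\varphi^\varepsilon(\bar v)|^2.$$
Average $\bar v$ over the ball with diameter $[v,v']$. By the collision map, the two terms on the right have the same $\lambda$-integral. So the left side of (20) is at most
$$C\int F\,(\alpha|z|)^{-d}\int_{|y|\le\min(1,\alpha|z|)}|\varphi^\varepsilon(v+y)-\varphi^\varepsilon(v)|^2\,dy\,d\lambda.$$
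By (5) and (19),
$$\int_{\alpha|z|\ge|y|}B\,(\alpha|z|)^{-d}\,d\omega\le C\,\Phi(|z|)\,|z|^{2s}\,|y|^{-d-2s}\le C\langle z\rangle^2|y|^{-d-2s}.$$
Only $(x,v)$ in a fixed compact set contribute. There $\int\langle z\rangle^2g(t,x,v_*)\,dv_*$ is bounded, by (6). This proves the first inequality.

The second inequality is Jensen's inequality for the even kernel $\eta_\varepsilon$.

For the third, observe that
$$A\,|\beta'(A)-\beta'(A')|^2\le C(\sqrt A-\sqrt{A'})^2\qquad(A,A'\ge0).$$
If $A/4\le A'\le4A$, this holds because $h$ is Lipschitz. Otherwise it holds because $h$ is bounded and $(\sqrt A-\sqrt{A'})^2\ge A/4$. Since $\chi$ is smooth and $f^\varepsilon$ has unit mass, it follows that
$$\mathcal E(f^\varepsilon,\psi^\varepsilon)\le C+C\,\mathcal E(1_{\operatorname{supp}\chi},\sqrt{f^\varepsilon}).$$
The function $(\sqrt A-\sqrt{A'})^2$ is jointly convex. So the last energy is at most $\mathcal E(1_{K'},\sqrt f)$, where $K'$ is a compact neighbourhood of $\operatorname{supp}\chi$. This is finite by Lemma 9(i), and (20) is proved.

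By exchange symmetry, the same bound holds for $(\varphi^\varepsilon)'_*-\varphi^\varepsilon_*$.

**Step 3: the limit without cutoff.** By (5), (7) and (19),
$$\int F\min(1,|v'-v|^2)\,d\lambda<\infty.$$
Let $\Gamma=\{|v'-v|\le1,\ 0<|J|\le2m\}$. Outside $\Gamma$, inequality (11) with $\xi=1$ gives
$$|J|\le4a+F\,1_{|v'-v|>1}.$$
So $J$ is integrable there, and dominated convergence applies.

On $\Gamma$, inequality (11) with $\xi=|J|/(2m)$ gives $J^2/m\le8a$. Thus $J/\sqrt m\in L^2(\Gamma,\lambda)$. By Step 2, the functions $\sqrt m\,\bar\nabla\varphi^\varepsilon$ are bounded in $L^2(\Gamma,\lambda)$. They converge a.e., and therefore weakly, to $\sqrt m\,\bar\nabla\varphi$. This proves (18).

**Step 4: removing $\chi$.** Let $\chi_1\in C_c^\infty(\mathbb R^d)$ equal $1$ near the origin. In the limit of (17), take $\chi=\chi_1(x/R^2)\chi_1(v/R)$, omitting the first factor on the torus. Then $|v\cdot\nabla_x\chi|\le C/R$ and $|\beta(f)|\le Cf$. So the transport term vanishes as $R\to\infty$.

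The collision term converges by dominated convergence. This is immediate if $J\in L^1(\lambda)$. Under Hypothesis II, we have $J=0$ a.e. on $\{m=0\}$, while on $\{m>0\}$
$$|\bar\nabla(\chi h(\ell))|\le C\Delta+C\min(1,|v'-v|).$$
Proposition 8 and admissibility give an integrable majorant. ∎

## 7. Proofs of the theorems

We truncate the logarithm, as is done for linear jump processes in [PRST]. Put
$$h_n^\pm(y)=\min(\max(\pm y,0),n),$$
and let $\beta_n^\pm$ be the corresponding functions from Proposition 10. They increase to
$$\beta^+(r)=(r\log r-r+1)1_{r\ge1},\qquad\beta^-(r)=(r-r\log r)1_{r<1}+1_{r\ge1}.$$
These limits satisfy
$$\beta^+(r)-\beta^-(r)=r\log r-r,\qquad\big|\beta^+(r)+\beta^-(r)-r|\log r|\big|\le r.$$

**Proof of Theorem 1.** By Proposition 8 and Lemma 9(ii), we may apply Proposition 10 to $h_n^\pm$. Let $n\to\infty$ in (16). On the left use monotone convergence. On the right use dominated convergence, with the majorant $|J|\Delta$ from (12). For every $t$ at which $\mu_t$ has a density, we obtain
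$$\int\beta^\pm(f_t)=\int\beta^\pm(f_0)+\frac14\int_{\{m>0\}}J\,\bar\nabla(\ell^\pm)\,d\lambda_t. \tag{21}$$
The right side is bounded in $t$. Hence $\int f_t|\log f_t|$ is bounded on this dense set of times.

By narrow continuity and the Dunford–Pettis theorem, every $\mu_t$ has a density. So (21) holds for all $t$. Subtracting its two versions and using $\int f_t=\int f_0$ proves the theorem. ∎

**Proof of Theorem 2.** If $J=F-F'$, the equality case of Young's inequality gives
$$a=(F-F')\log(F/F').$$
Both sides are $+\infty$ when exactly one of $F,F'$ vanishes, and $0$ when both do. Thus $\mathcal A=\int_0^T\mathcal D(f)\,dt$ for this flux.

It therefore suffices to consider $\mathcal A<\infty$. By Theorem 1,
$$4\mathcal L_T=\int_{\{m>0\}}(a+J\bar\nabla\ell)\,d\lambda+\int_{\{m=0\}}a\,d\lambda.$$
With $r=\log(F/F')$, the first integrand equals
$$\theta\,\big[\Psi(J/\theta)+\Psi^*(r)-rJ/\theta\big].$$
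It is non-negative, and vanishes exactly when $J=\theta\,(\Psi^*)'(r)=F-F'$.

On $\{m=0\}$ we have $J=0$ a.e. By (10), $a$ vanishes there exactly when $F=F'=0$, which again means $J=F-F'$.

This proves $\mathcal L_T\ge0$ and identifies the equality case. Inserting $J=F-F'$ in Theorem 1 gives (8). ∎

**Proof of Theorem 3.** By (2) and (3), $J=F-F'$ lies in $L^1(\lambda)$. So Proposition 10 applies with no assumption on the action. Apply it to $h_n=h_n^+-h_n^-$. Using the collision map, we get
$$-\frac12\int F\,\bar\nabla h_n(\ell)\,d\lambda=-\frac14\int J\,\bar\nabla h_n(\ell)\,d\lambda\le\int\beta^+(f_0)+\int\beta^-(f_T)<\infty.$$
The function $h_n$ is non-decreasing and $1$-Lipschitz. Hence, on $\{F>0\}$,
$$F\,\bar\nabla h_n(\ell)\le F\big[\log^+(\tilde f/f)+\log^+(\tilde f_*/f_*)\big]\le W/\delta.$$
By Lemma 6 and (3), $W\in L^1(\lambda)$.

On $\{F>0\}$, the functions $-F\bar\nabla h_n(\ell)$ converge to $F\log(F/F')\in(-\infty,+\infty]$. They are bounded below by $-W/\delta$. Fatou's lemma therefore shows that $1_{F>0}F\log(F/F')\in L^1(\lambda)$.

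Adding its image under the collision map gives $\int_0^T\mathcal D(f)\,dt<\infty$. Theorem 2 now yields (8). ∎
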